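% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\del{\partial}
\define\wt{\widetilde}
\define\Z{{\Bbb Z}}

\topmatter
\title A parity obstruction to disk decompositions\endtitle
\abstract We give a short, self-contained proof of Brittenham's theorem that an
incompressible free Seifert surface of genus one need not be disk decomposable.
The examples come from twisting a compressible surface an even number of times,
and the obstruction is a mod 2 homology class.\endabstract
\endtopmatter

\document

\heading{\S 0 \\ Introduction}\endheading

A Seifert surface $F$ for a knot in $S^3$ is called {\it free} when its exterior
is a handlebody. That exterior is an example of a {\it sutured manifold}
$(M,\gamma)$ [Ga1]: a compact oriented 3-manifold whose boundary is divided by a
family of loops $\gamma$ into two surfaces $R_+$ and $R_-$. For the exterior of
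$F$, these are the two sides of $F$, and $\gamma$ is a copy of the knot.

Let $D\subset M$ be a properly embedded disk, transverse to $\gamma$, with a
chosen normal direction. Cutting along $D$ gives a manifold $M'$ with two copies
of $D$ in its boundary: $D_+$, where the normal points inward, and $D_-$, where
it points outward. To {\it decompose} along $D$ is to make $M'$ a sutured
manifold by setting
$$R'_\pm=(R_\pm\text{ cut along }\del D)\cup D_\pm .$$
We call $(M,\gamma)$ {\it disk decomposable} if finitely many such steps reduce
it to balls with one suture each. The components of $M$ are then handlebodies.
A Seifert surface is disk decomposable if its exterior is.

A disk decomposable Seifert surface is thus free, and Gabai [Ga2] showed that it
has minimal genus. Goda [Go] found taut sutured handlebodies with no disk
decomposition, and Brittenham [Br2] showed that this happens even for Seifert
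surfaces.

\proclaim{Theorem} Some knots in $S^3$ bound Seifert surfaces of genus one that
are incompressible and free, but not disk decomposable.\endproclaim

The proof in [Br2] builds a complicated suture with the help of a train track,
and then analyzes how an arbitrary disk can meet it. A second proof follows from
[Br3], where Brittenham, following an example of Kobayashi [Ko], rules out depth
one foliations. That route uses theorems of Gabai and of Cantwell and Conlon on
such foliations, and Brown's algorithm for the Bieri--Neumann--Strebel invariant.
Friedl, Juh\'asz and Rasmussen [FJR, \S 8] gave another example of Goda's kind,
using the torsion that underlies sutured Floer homology.

Our proof needs only covering spaces, the Mayer--Vietoris sequence, and reduced
words in a free group. The idea is to start from a {\it compressible} surface.
An even number of twists makes it incompressible. But homology mod 2 does not
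notice the twists, even in the universal abelian cover, so the old compressing
curve still bounds there. A disk decomposition does not allow this.

Two ingredients have close precedents. The twisting construction is from [Br1],
and the idea of twisting at least twice along a null-homologous loop, in
particular a commutator, is from [Br3]. Our obstruction, Proposition 2, is an
elementary relative of the torsion of [FJR] and of the twisted homology products
of [FK] and [AD]. Its proof uses the familiar device of looking at the top level
of an infinite cover. What we add is the compressible starting point and the
reduction mod 2. Together they leave no invariant to compute and no disk to put
in good position.

\heading{\S 1 \\ Twisting a compressible surface}\endheading

Put $I=[-1,1]$. Write $S^3=W_-\cup(T\times I)\cup W_+$, where $T$ is the
standard torus and $W_\pm$ is a solid torus with boundary $T\times\{\pm1\}$.
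Choose simple loops $a,b\subset T$, crossing once, so that $b\times\{1\}$ is a
meridian of $W_+$ and $a\times\{-1\}$ is a meridian of $W_-$. Let $E\subset T$
be a small disk, centered on $b$ and missing $a$. Set
$$F_0=T\setminus\operatorname{int}E,\qquad V=F_0\times I,\qquad
H=W_-\cup(E\times I)\cup W_+ .$$
Then $S^3=V\cup H$, and $H$ is a handlebody of genus two. We use the ball
$E\times I$ as the base point of $H$. The group $G=\pi_1(H)$ is free on two
generators: $x$, going around $a\times\{1\}$, and $y$, going around
$b\times\{-1\}$.

The unknot $K_0=\del E\times\{0\}$ divides $\del V=\del H$ into an upper and a
lower once-punctured torus, $\Sigma_+$ and $\Sigma_-$. Fix a meridian $m_0$ of
$W_+$ that misses $E\times\{1\}$. It is a non-separating loop in $\Sigma_+$, and
it is trivial in $G$.

Suppose that a loop $L\subset\del V$ bounds a properly embedded disk
$\Delta\subset V$, and let $n\geq1$. Let $f\:V\to V$ be the homeomorphism that
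gives $2n$ full twists along $\Delta$, and put
$$F=f(F_0\times\{0\}),\qquad K=\del F=f(K_0).$$
Since $f$ identifies $V$ with $F\times I$, the sutured exterior of $F$ is
$(H,K)$, with $R_\pm=f(\Sigma_\pm)$. So $F$ is a free Seifert surface of genus
one.

On $\del V$, the map $f$ consists of $2n$ Dehn twists along $L$, say to the
left. Up to homotopy, then, it changes a loop transverse to $L$ by adding a
{\it detour} at each crossing: turn left, run $2n$ times around $L$, and
continue.

\heading{\S 2 \\ Choosing the twisting loop}\endheading

The arc $\beta=b\cap F_0$ gives a disk $\beta\times I$ in $V$, whose boundary
crosses $a\times\{1\}$ once. Let $L$ be the boundary of a regular neighborhood
in $\del V$ of
$$\del(\beta\times I)\ \cup\ (a\times\{1\}).$$
Then $L$ bounds a disk $\Delta\subset V$, made of two parallel copies of
$\beta\times I$ joined by a band along $a\times\{1\}$. We need two properties
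of $L$.

\roster
\item $L$ lies in the commutator subgroup $[G,G]$.
\item $K_0$ cuts $L$ into four arcs. The two in $\Sigma_+$ represent $x^{\pm1}$,
and the two in $\Sigma_-$ represent $y^{\pm1}$.
\endroster

The first holds because $L$ bounds a subsurface of $\del H$. For the second,
note that $L$ crosses $K_0$ twice near each end of $\beta\times\{0\}$. Each lower
arc runs parallel to $\beta\times\{-1\}$. Each upper arc follows
$\beta\times\{1\}$ from one end as far as $a\times\{1\}$, goes once around that
loop, and returns along the same part of $\beta\times\{1\}$.

From now on $F$ and $K$ are built from this $L$, with any $n\geq1$.

\proclaim{Proposition 1} $F$ is incompressible.\endproclaim

\demo{Proof} Orient $K_0$ so that $\Sigma_+$ is on its left. Since $K_0$ lies in
the base ball, $K$ is represented in $G$ by the product of its four detours. Each
detour begins with an arc in $\Sigma_+$, alternates between the two sides, and
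ends with an arc in $\Sigma_-$. By (2), the product is a non-empty word whose
letters alternate between $x^{\pm1}$ and $y^{\pm1}$. Such a word is reduced, so
$K$ is non-trivial in $G$.

If $F$ were compressible, then one of the once-punctured tori $R_\pm$ would
compress in $H$. The compression would produce a disk in $H$ bounded by $K$,
which is impossible. \qed\enddemo

\heading{\S 3 \\ Disk decompositions imply injectivity mod 2}\endheading

Homology has coefficients in $\Z/2$ unless we say otherwise. For a connected
sutured manifold $M$, let $\wt M$ be the universal abelian cover, which
corresponds to the kernel of $\pi_1(M)\to H_1(M;\Z)$. Let $\wt R\subset\del\wt M$
be the preimage of $R_+$.

\proclaim{Proposition 2} If $(M,\gamma)$ is connected and disk decomposable, and
$R_-\neq\emptyset$, then $H_1(\wt R)\to H_1(\wt M)$ is injective.\endproclaim

\demo{Proof} We use induction on the number of disks in a decomposition. If there
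are none, then $\wt R$ is a disk. Otherwise let $D$ be the first disk, and let
$M'$ be the result of decomposing along it. Assume that $\del D$ meets $R_-$; the
degenerate case $\del D\subset R_+$ is treated at the end. Then each component of
$M'$ meets $R'_-$, so the inductive hypothesis applies to it.

The lifts of $D$ cut $\wt M$ into {\it chambers}. Each chamber is the universal
abelian cover of a component $N$ of $M'$, because $H_1(N;\Z)\to H_1(M;\Z)$ is
injective. A loop in $\wt M$ projects to a loop with algebraic intersection number
zero with $D$. So we can give the chambers integer {\it heights}, which go up by
one whenever we cross a lift of $D$ in the normal direction. The chambers of even
height meet those of odd height in disjoint disks, so by Mayer--Vietoris
$$\bigoplus_{\text{chambers }P}H_1(P)\longrightarrow H_1(\wt M)
\quad\text{is injective.}\tag{$*$}$$

In a chamber $P$, call the lifts of $D_+$ {\it floors} and the lifts of $D_-$
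{\it ceilings}. The preimage of $R'_+$ in $P$ is the surface
$$R_P=(\wt R\cap P)\cup(\text{floors of }P),$$
and by induction $H_1(R_P)\to H_1(P)$ is injective. The lifts of $D$ meet $\wt R$
in arcs, which we call {\it seams}. A seam on a floor of $P$ is a properly
embedded arc in $R_P$.

Take a class in the kernel of $H_1(\wt R)\to H_1(\wt M)$, and represent it by a
finite union $z$ of disjoint simple loops in the interior of $\wt R$, transverse
to the seams. Surgery on $z$ along a seam removes two adjacent crossings without
changing the class. So we may assume that $z$ crosses each seam at most once.
Among such representatives, choose $z$ to meet the fewest chambers. We claim that
$z$ is empty.

Since $z$ is null-homologous in $\wt M$, it meets each lift of $D$ in an even
number of points. Join these points in pairs by properly embedded arcs in that
lift. These arcs close up each $z\cap P$ to a cycle $z_P$ in $P$. Every added arc
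is used twice, so $z=\sum z_P$. By $(*)$, each $z_P$ is null-homologous in $P$.

If $z$ is not empty, let $P$ be a highest chamber that it meets. Then $z$ misses
the ceilings of $P$, so $z_P$ lies in $R_P$, and hence is null-homologous in
$R_P$. It therefore crosses each seam on a floor of $P$ an even number of times,
that is, not at all. So $z_P$ is a union of components of $z$ missing the floors,
and it bounds a compact surface $S$ in the interior of $R_P$. Each floor is
connected, misses $\del S$, and meets $\del R_P$, so it misses $S$. Thus
$S\subset\wt R$. Deleting $z_P$ from $z$ now gives a representative that meets
fewer chambers. This contradiction proves the claim.

Finally, suppose that $\del D\subset R_+$. The inductive hypothesis applies to
the component $N$ of $M'$ containing $D_-$. So a lift of $\del D_-$ to $\wt N$
bounds a compact surface lying over $R'_+$. Together with the lift of $D_-$, this
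forms a closed surface in $\del\wt N$. But $\del\wt N$ is connected, since $N$ is
a handlebody. Hence the cover is finite, $N$ is a ball, and $N\cap R'_-=D_-$. As
$R_-\neq\emptyset$, this ball is not all of $M'$, so $D$ is parallel to a disk in
$R_+$. The other component of $M'$ is then a copy of $(M,\gamma)$ that is
decomposed by fewer disks, and we are done by induction. \qed\enddemo

\heading{\S 4 \\ The examples are not disk decomposable}\endheading

\demo{Proof of the Theorem} By \S 1 and Proposition 1, $F$ is an incompressible
free Seifert surface of genus one. Consider the loop $m=f(m_0)$. It is
non-separating in $R_+=f(\Sigma_+)$, so it is non-zero in $H_1(R_+)$.

Now $m$ is obtained by adding detours to $m_0$, which is trivial in $G$. So in
$G$ it is a product of conjugates of $L^{\pm2n}$. By (1), it is therefore a
product of squares of elements of $[G,G]=\pi_1(\wt H)$. Hence $m$ lifts to a loop
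$\wt m\subset\wt R$ that is zero in $H_1(\wt H)$. But $\wt m$ is non-zero in
$H_1(\wt R)$, since it projects to $m$. By Proposition 2, $F$ is not disk
decomposable. \qed\enddemo

\heading{\S 5 \\ Concluding remarks}\endheading

As $n$ varies we obtain infinitely many knot types. Kouno, Motegi and Shibuya
[KMS] showed that if every disk bounded by an unknotted circle meets a given knot
at least twice, then twisting the knot along that circle produces each knot type
only finitely often. Our $K$ comes from $K_0$ by $2n$ twists along $L$, pushed
into $H$. This circle misses $F_0$, so a disk that it bounds meets $K_0$ an even
number of times. The number is never zero, since $K$ is knotted by Proposition 1.

The argument also gives examples in every higher genus. Take the boundary
connected sum of $F$ with fiber surfaces of trefoils. The result is free, and it
has minimal genus because knot genus is additive. The loop $m$ is still
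non-separating in $R_+$, and still a product of squares of elements of the
commutator subgroup. So the proof in \S 4 applies unchanged.

Like the theorem of [Br2], our result concerns one surface at a time. We have not
examined whether our knots are hyperbolic, or whether they bound other surfaces
of genus one. For hyperbolic examples whose minimal genus Seifert surface is
unique, see [Br3].

\Refs
\refstyle{A}
\widestnumber\key{KMS}

\ref\key AD \by I. Agol and N. Dunfield
\paper Certifying the Thurston norm via $SL(2,{\Bbb C})$-twisted homology
\paperinfo arXiv:1501.02136\endref

\ref\key Br1 \by M. Brittenham
\paper Free genus one knots with large volume
\paperinfo arXiv:math/9809143\endref

\ref\key Br2 \bysame
\paper Free Seifert surfaces and disk decompositions
\jour Math. Z. \vol 240 \yr 2002 \pages 197--210\endref

\ref\key Br3 \bysame
\paper Knots with unique minimal genus Seifert surface and depth of knots
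\paperinfo arXiv:math/0209138\endref

\ref\key FJR \by S. Friedl, A. Juh\'asz and J. Rasmussen
\paper The decategorification of sutured Floer homology
\paperinfo arXiv:0903.5287\endref

\ref\key FK \by S. Friedl and T. Kim
\paper Taut sutured manifolds and twisted homology
\paperinfo arXiv:1209.0254\endref

\ref\key Ga1 \by D. Gabai
\paper Foliations and the topology of 3-manifolds
\jour J. Diff. Geom. \vol 18 \yr 1983 \pages 445--503\endref

\ref\key Ga2 \bysame
\paper Foliations and genera of links
\jour Topology \vol 23 \yr 1984 \pages 381--394\endref

\ref\key Go \by H. Goda
\paper A construction of taut sutured handlebodies which are not disk decomposable
\jour Kobe J. Math. \vol 11 \yr 1994 \pages 107--116\endref

\ref\key Ko \by T. Kobayashi
\paper Example of hyperbolic knot which do not admit depth 1 foliation
\jour Kobe J. Math. \vol 13 \yr 1996 \pages 209--221\endref

\ref\key KMS \by M. Kouno, K. Motegi and T. Shibuya
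\paper Twisting and knot types
\jour J. Math. Soc. Japan \vol 44 \yr 1992 \pages 199--216\endref

\endRefs
\enddocument
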